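# Asphericity of picture spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The picture space of a finite-dimensional algebra is the classifying space of its τ-cluster morphism category. We prove that it is a $K(\pi,1)$ for every τ-tilting finite algebra, answering a question of Hanson and Igusa. We prove the same for every hereditary algebra, including all tame and wild ones. We also construct an algebra whose picture space is not a $K(\pi,1)$.

## 1. Introduction

Let $\Lambda$ be a finite-dimensional algebra over an arbitrary field. Igusa and Todorov [IT1] defined the cluster morphism category $\mathfrak W(\Lambda)$ for hereditary $\Lambda$. Buan–Marsh [BM] and Buan–Hanson [BuH] extended the definition to all algebras. The classifying space $X(\Lambda)$ of this category is the *picture space*. The category was introduced to show that $X(\Lambda)$ is aspherical, so that it computes the cohomology of the picture group.

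**Previous results.**

- For hereditary algebras, asphericity was proved in finite type [Ig, IT1] and in tame type when all tubes have rank at most 2 [IT2]. For the other tame algebras, $X(\Lambda)$ is not locally CAT(0) [IT2].
- Hanson and Igusa proved asphericity for Nakayama algebras [HI1] and certain gentle algebras [HI2]. They posed the problem for all τ-tilting finite algebras in [HI1].
- Igusa's CAT(0) criterion [Ig] requires pairwise compatibility of first factors, pairwise compatibility of last factors, and a faithful functor to a group. The first condition always holds. The third was established in wide generality by Børve–Hanson–Kaipel [BHK], Børve [Bø] and Treffinger [Tr]. The second holds for τ-tilting finite algebras of rank at most 3, but fails for preprojective algebras of type $A_n$, $n\ge4$ [BaH].

Børve [Bø] records that all picture spaces previously known to be aspherical are locally CAT(0), and that no non-aspherical example seems to be known.

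**New results.**

**Theorem A.** *If $\Lambda$ is τ-tilting finite, then $X(\Lambda)$ is a $K(\pi,1)$ for the picture group. Moreover, the picture monoid embeds in the picture group.*

**Theorem B.** *If $\Lambda$ is hereditary, then $X(\Lambda)$ is a $K(\pi,1)$. Moreover, $\mathfrak W(\Lambda)$ is a full subcategory of a cubical category satisfying Igusa's three CAT(0) conditions, and the inclusion is a homotopy equivalence.*

In both cases $\pi_1X(\Lambda)$ is therefore torsion-free, its cohomology is that of $X(\Lambda)$, and its cohomological dimension is at most the number of simple modules.

**Theorem C.** *Over every field there is a finite-dimensional monomial algebra with radical cube zero whose picture space is not a $K(\pi,1)$.*

Section 3 gives an asphericity criterion based on Dehornoy's 3-Ore condition. We apply it to the picture monoid in Section 4, and to an enlargement of $\mathfrak W(\Lambda)$ in Section 5. Section 6 proves Theorem C.

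## 2. Preliminaries

Morphisms in abstract categories are composed **from left to right**. Topological terms applied to a category or poset $\mathcal C$ refer to its classifying space $|\mathcal C|$. We use Quillen's theorem [Qu, Theorem A]: a functor $j$ is a homotopy equivalence if all comma categories $z\downarrow j$ are contractible, or if all $j\downarrow z$ are.

Modules are finite-dimensional. We write $\operatorname{Filt}$ for extension closure, and $\mathcal U*\mathcal V$ for the class of extensions with subobject in $\mathcal U$ and quotient in $\mathcal V$. Bricks are taken up to isomorphism. Bricks $A,B$ are *orthogonal*, written $A\perp B$, if $\operatorname{Hom}(A,B)=0=\operatorname{Hom}(B,A)$. A *semibrick* is a set of pairwise orthogonal bricks. By Ringel's theorem, semibricks are exactly the sets of simple objects of wide subcategories. The *rank* of a wide subcategory is its number of simple objects.

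Let $W$ be wide, with lattice of torsion classes $\operatorname{tors}W$. The *heart* of an interval $[\mathcal U,\mathcal T]$ is $\mathcal T\cap\mathcal U^\perp$. We use these facts from [DIRRT] and [AP, §§3–5].

**(T1)** The heart of a cover relation is $\operatorname{Filt}B$ for a unique brick $B$, its *label*. If an increasing saturated chain has labels $B_1,\dots,B_r$, then $\operatorname{Hom}(B_i,B_j)=0$ for $i<j$, and the interval it spans has heart $\operatorname{Filt}(B_1,\dots,B_r)$. The covers of $0$ are the classes $\operatorname{Filt}S$ with $S$ simple.

**(T2)** If the heart $W'$ of $[\mathcal U,\mathcal T]$ is wide, then $\mathcal X\mapsto\mathcal U*\mathcal X$ is an isomorphism $\operatorname{tors}W'\to[\mathcal U,\mathcal T]$ preserving hearts and labels.

**(T3)** Distinct upper covers of $\mathcal U$ have orthogonal labels. If $\mathcal T$ is the join of some of these covers, with set of labels $\mathcal S$, then $[\mathcal U,\mathcal T]$ has heart $\operatorname{Filt}\mathcal S$.

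Define a category $\mathfrak B$ whose objects are all wide subcategories. A morphism $W\to W'$ is an interval $[\mathcal U,\mathcal T]\subseteq\operatorname{tors}W$ with heart $W'$. We write it as $(\mathcal U,W',\mathcal V)$, where $\mathcal V=W\cap\mathcal T^\perp$. Composition is given by (T2):
$$(\mathcal U,W',\mathcal V)\,(\mathcal U',W'',\mathcal V')=(\mathcal U*\mathcal U',\,W'',\,\mathcal V'*\mathcal V).$$
The category $\mathfrak B$ is cancellative, since $\mathcal U'=(\mathcal U*\mathcal U')\cap W'$ and $\mathcal U=(\mathcal U*\mathcal U')\cap{}^\perp W'$.

The category $\mathfrak W(\Lambda)$ is a subcategory of $\mathfrak B$; see [Ka, §3] and [Bø, §2]. Its objects are the τ-perpendicular subcategories. Its morphisms out of $W$ are the intervals $[\operatorname{Fac}M,\ {}^\perp\tau M\cap P^\perp]$, computed in $W$, for τ-rigid pairs $(M,P)$ of $W$. Non-identity morphisms lower the rank, so $\dim X(\Lambda)$ is at most the number of simple modules.

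## 3. An asphericity criterion

Call a small category **3-Ore** if it is cancellative and the following conditions and their left-handed versions hold.

1. Two morphisms with a common right multiple have a least common right multiple (right lcm).
2. Three morphisms that pairwise have common right multiples have a common right multiple.

Dehornoy [De] introduced condition 2. He proved that noetherian gcd-monoids satisfying it on both sides embed in their groups, using iterated fractions. We use iterated fractions to construct the universal cover.

**Theorem 3.1.** *A connected 3-Ore category $\mathcal C$ is aspherical, and its functor to its fundamental groupoid is faithful.*

*Proof.* A right $\mathcal C$-set is a set $F$ lying over the objects of $\mathcal C$, with an action $e\mapsto ea$ defined when $a$ starts at the object under $e$. Call $F$ *good* if:

- (i) $ea=e'a$ implies $e=e'$;
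- (ii) if $c$ is a left lcm of $a$ and $b$, then $Fa\cap Fb=Fc$.

Define good left $\mathcal C$-sets symmetrically. From a good right $\mathcal C$-set $F$ we construct a good left $\mathcal C$-set $F'$.

Consider pairs $(e,a)$ such that $a$ ends at the object under $e$. Preorder them by $(e,a)\le(ec,ac)$. Two pairs with a common upper bound have a common lower bound. Indeed, suppose $(e,a)=(e_ic_i,a_ic_i)$ for $i=1,2$. Then $c_1,c_2$ have a left lcm $c=c_1'c_1=c_2'c_2$. Write $a=gc$ and, by (ii), $e=dc$. Cancellation and (i) give $(e_i,a_i)=(dc_i',gc_i')$.

It follows that each connected component of this preorder is downward directed, hence contractible. Let $F'$ be the set of components, and write $e/a$ for the component of $(e,a)$. It lies over the source of $a$. Put $b(e/a)=e/(ba)$.

*$F'$ satisfies (i).* Suppose $e_1/(ba_1)=e_2/(ba_2)$. Choose a common lower bound $(d,g)$, so that $e_i=dc_i$ and $ba_i=gc_i$. Let $ba_0=gc_0$ be a right lcm of $b$ and $g$. Then $a_i=a_0t_i$ and $c_i=c_0t_i$ for some $t_i$. Hence $e_1/a_1=(dc_0)/a_0=e_2/a_2$.

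*$F'$ satisfies (ii).* Suppose $z=e_1/(b_1a_1)=e_2/(b_2a_2)$, and let $b$ be a right lcm of $b_1,b_2$. Choose a common lower bound $(d,g)$ of the two pairs. Then $g,b_1,b_2$ pairwise have common right multiples. By condition 2, $gc=ba$ for some $c,a$. Thus $z=(dc)/(ba)\in bF'$.

Let $D(F)$ be the category with object set $F$ and arrows $a\colon e\to ea$. Let $D(F')$ have object set $F'$ and arrows $b\colon bz\to z$. The rule $e\mapsto e/1$ defines a functor $j\colon D(F)\to D(F')$ over $\mathcal C$. It is injective: if $(e_i,1)=(dc_i,gc_i)$ for $i=1,2$, then $c_1=c_2$ and so $e_1=e_2$. The comma category $z\downarrow j$ is exactly the component $z$. Hence $j$ is a homotopy equivalence.

Fix an object $o$. The set $F_0$ of morphisms starting at $o$ is good, and $D_0=D(F_0)$ has an initial object. Alternate the construction above with its mirror image. This gives contractible categories
$$D_0\subseteq D_1\subseteq D_2\subseteq\cdots$$
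over $\mathcal C$, with contractible union $D$.

For even $n$, morphisms of $\mathcal C$ lift uniquely to $D_n$ with prescribed source. For odd $n$, they lift uniquely with prescribed target. So $D$ has both properties, and $|D|\to|\mathcal C|$ is a covering. This proves asphericity.

Distinct morphisms $o\to y$ lift to arrows out of $1_o$ with distinct targets. They are therefore distinct in the fundamental groupoid. ∎

## 4. τ-tilting finite algebras

In this section $\Lambda$ is τ-tilting finite. Then there are finitely many bricks, every $\operatorname{tors}W$ is finite, and $\mathfrak W(\Lambda)=\mathfrak B$ [DIJ, DIRRT, AP]. For $A\perp B$, the lattice $\operatorname{tors}\operatorname{Filt}(A,B)$ is a polygon, so it has exactly two maximal chains [DIRRT, §4].

Take a letter $x_B$ for each brick $B$. The labels of these two chains, read upwards, give words $x_Aw_{AB}$ and $x_Bw_{BA}$. The *picture monoid* is
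$$\mathsf M=\langle\, x_B\mid x_Aw_{AB}=x_Bw_{BA}\ \text{ for }A\perp B\,\rangle .$$
The *picture group* is the group with the same presentation [HI1, HI2]. Write $a\le b$ if $b\in a\mathsf M$. The extension closure of the letters of a word depends only on its class in $\mathsf M$.

We will show that $\mathsf M$ is 3-Ore and that $X(\Lambda)$ is homotopy equivalent to its classifying space. We use Newman's *diamond lemma* in this form: if a finite poset has a least element, and any two upper covers of a common element have an upper bound, then it has a greatest element.

**Lemma 4.1.** *For an interval $[\mathcal U,\mathcal T]\subseteq\operatorname{tors}W$, the label words of its maximal chains are exactly the words representing one element $x[\mathcal U,\mathcal T]\in\mathsf M$. The map $\mathcal X\mapsto x[\mathcal U,\mathcal X]$ is an isomorphism from $[\mathcal U,\mathcal T]$ to the poset of left divisors of this element.*

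*Proof.* We show that any two maximal chains give the same element, by induction on the size of the interval. If they have the same first step, apply induction. Otherwise, induction lets us route both through the join of their first steps and continue along a common chain. By (T2) and (T3), their words then differ by a defining relation.

Conversely, suppose part of a chain is labelled by one side of the relation for $A,B$. That part spans an interval with heart $\operatorname{Filt}(A,B)$. By (T2), the other side of the relation labels a chain with the same endpoints. This proves the first assertion.

The second follows, since $\mathcal X$ is the extension closure of $\mathcal U$ and the letters of $x[\mathcal U,\mathcal X]$. ∎

Put $\Delta_W=x[0,W]$, and $\Delta_{AB}=\Delta_{\operatorname{Filt}(A,B)}$.

**Lemma 4.2.** *Each element of $\mathsf M$ is represented by finitely many words.*

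*Proof.* For a word $w=x_{B_1}\cdots x_{B_r}$ and a module $N$, let $P_w(N)$ be the set of filtrations
$$0=N_0\subseteq\dots\subseteq N_r=N,\qquad N_i/N_{i-1}\in\operatorname{Filt}B_i,$$
ordered by termwise inclusion.

Suppose the letters in positions $i+1,\dots,j$ form one side of the relation for $A,B$. Forgetting $N_{i+1},\dots,N_{j-1}$ identifies $P_w(N)$ with the poset of shorter filtrations in which $N_j/N_i\in\operatorname{Filt}(A,B)$. Indeed, the forgotten terms are given by the torsion subobjects of $N_j/N_i$, and these are functorial. So the poset $P_w(N)$ depends, up to isomorphism, only on the class of $w$.

If a word equivalent to $w$ contains $x_B$ exactly $s$ times, then $P_w(B)$ contains a chain of $s$ elements, one for each occurrence. Hence $s\le r\dim B+1$. As there are finitely many bricks, the lemma follows. ∎

Let $\lambda(m)$ be the greatest length of a word for $m$. Then $\lambda(ab)\ge\lambda(a)+\lambda(b)$. So $\le$ is a partial order, and each element has finitely many divisors.

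**Lemma 4.3.** *Let $A\perp B$ and $C\perp B$. Let $x_{A'}$ and $x_{C'}$ be the first letters of $w_{BA}$ and $w_{BC}$. If $A'=C'$, then $A=C$. If $A'\perp C'$, then $A\perp C$.*

*Proof.* Work in $\operatorname{Filt}(A,B)$, and let $\mathcal T$ be the cover of $\operatorname{Filt}B$. Thus $\mathcal T\cap B^\perp=\operatorname{Filt}A'$. Since $\operatorname{Hom}(B,A')=0$, the object $A'$ contains $A$. The largest quotient of $A'/A$ in $B^\perp$ belongs to $\operatorname{Filt}A'$ and is shorter than $A'$, so it is zero. Hence $A'/A\in\operatorname{Filt}B$.

Next, $\operatorname{Ext}^1(B,A')=0$. For a nonsplit sequence $0\to A'\to E\to B\to0$ would have $E\in\mathcal T\cap B^\perp$. Then the cokernel $B$ would lie in the wide subcategory $\operatorname{Filt}A'$, which is false.

The same statements hold for $C'$. Therefore restriction gives bijections
$$\operatorname{Hom}(A',C')\cong\operatorname{Hom}(A,C')\cong\operatorname{Hom}(A,C).$$
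The same holds with $A$ and $C$ exchanged, compatibly with composition. Both claims follow. ∎

The next lemma follows Garside's method for braid monoids [Ga].

**Lemma 4.4.** *Suppose $x_Au=x_Bv$. Then either $A=B$ and $u=v$, or $A\perp B$ and there is $z$ with $u=w_{AB}z$ and $v=w_{BA}z$. In particular, $\mathsf M$ is left cancellative.*

*Proof.* Call $(A,u)$ and $(B,v)$ *linked* if the conclusion holds. We induct on $\lambda(m)$, where $m=x_Au$. By induction we may cancel on the left in any element with smaller $\lambda$. We also have:

$(*)$ If $\lambda(v)<\lambda(m)$ and $\mathcal U\in\operatorname{tors}W$, the set of $\mathcal T\in[\mathcal U,W]$ with $x[\mathcal U,\mathcal T]\le v$ has a greatest element.

Indeed, if this set contains two covers of $\mathcal T$, then cancellation, induction and (T3) show that it contains their join. So the diamond lemma applies.

A word for $m$ determines a pair: its first letter and the class of the rest. Words differing by one relation give linked pairs. So it suffices to show that linkage is transitive on the pairs for $m$.

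Let $(B,v)$ be linked to both $(A,u)$ and $(C,y)$. We may assume $A\ne B\ne C$, so that
$$u=w_{AB}z,\qquad v=w_{BA}z=w_{BC}z',\qquad y=w_{CB}z'.$$
If $A=C$, cancellation gives $z=z'$ and $u=y$.

Suppose $A\ne C$. By induction applied to $v$, the bricks $A',C'$ of Lemma 4.3 are equal or orthogonal. Hence $A\perp C$. Put $W=\operatorname{Filt}(A,B,C)$. In $\operatorname{tors}W$, the join of $\operatorname{Filt}(A,B)$ and $\operatorname{Filt}(B,C)$ is $W$. So $(*)$ gives $v=x[\operatorname{Filt}B,W]\,t$ for some $t$. By cancellation,
$$z=x[\operatorname{Filt}(A,B),W]\,t,\qquad z'=x[\operatorname{Filt}(B,C),W]\,t.$$
Thus $u=x[\operatorname{Filt}A,W]\,t$ and $y=x[\operatorname{Filt}C,W]\,t$. With $z''=x[\operatorname{Filt}(A,C),W]\,t$, we get $u=w_{AC}z''$ and $y=w_{CA}z''$. ∎

**Proposition 4.5.** *The monoid $\mathsf M$ is 3-Ore.*

*Proof.* Vector space duality reverses labelled chains of torsion classes, so it identifies $\mathsf M^{\mathrm{op}}$ with the picture monoid of $\Lambda^{\mathrm{op}}$. Hence $\mathsf M$ is cancellative, and it suffices to treat right multiples. Call a subset *bounded* if it has an upper bound for $\le$.

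*Lcms.* If $ux_A\le m$ and $ux_B\le m$ with $A\ne B$, then $A\perp B$ and $u\Delta_{AB}\le m$ by Lemma 4.4. By the diamond lemma, every nonempty subset of $\mathsf M$ has a greatest lower bound. So a bounded pair $a,b$ has a join $a\vee b$. Write $a\vee b=a\,(a\backslash b)$.

*Reduced elements.* Call a word $x_{B_1}\cdots x_{B_r}$ *reduced* if $\operatorname{Hom}(B_i,B_j)=0$ for $i<j$. The two sides of a relation are reduced and have the same extension closure. So being reduced is a property of elements of $\mathsf M$. The set $R$ of reduced elements is closed under left and right divisors. It is finite, since a reduced word has distinct letters.

If $ux_A,ux_B\in R$ and $A\perp B$, then $u\Delta_{AB}\in R$. By the diamond lemma, every element has a greatest reduced left divisor. So for a bounded pair $a,b\in R$, both $a\vee b$ and $a\backslash b$ lie in $R$.

*Triples in $R$.* We prove by downward induction on $u\in R$ that pairwise bounded elements $a,b,c\in R$ above $u$ are bounded. This is clear if one of them equals $u$. Otherwise choose
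$$a_1=ux_A\le a,\qquad b_1=ux_B\le b,\qquad c_1=ux_C\le c.$$
The bricks $A,B,C$ are pairwise equal or orthogonal. So $u\Delta_{\operatorname{Filt}(A,B,C)}$ bounds $\{a_1,b_1,c_1\}$. Now apply the induction hypothesis three times.

- At $a_1$, to $(a,\ a_1\vee b_1,\ a_1\vee c_1)$. This shows that $\{a,b_1,c_1\}$ is bounded.
- At $b_1$, to $(a\vee b_1,\ b,\ b_1\vee c_1)$. This shows that $\{a,b,c_1\}$ is bounded.
- At $c_1$, to $(a\vee c_1,\ b\vee c_1,\ c)$. This shows that $\{a,b,c\}$ is bounded.

*Arbitrary triples.* Let $R^p$ be the set of products of $p$ elements of $R$. For bounded pairs we have
$$a\backslash(b_1b_2)=(a\backslash b_1)\,\big((b_1\backslash a)\backslash b_2\big).$$
So $a\in R$ and $b\in R^q$ imply $a\backslash b\in R^q$.

Let $a\in R^p$, $b\in R^q$, $c\in R^r$ be pairwise bounded, with $p,q,r\ge1$. Induct on $p+q+r$. The case $p=q=r=1$ is done, so assume $a=a_1a_2$ with $a_1\in R$, $a_2\in R^{p-1}$ and $p\ge2$. By induction $\{a_1,b,c\}$ is bounded. Hence $a_2$, $a_1\backslash b$, $a_1\backslash c$ are pairwise bounded. By induction they have an upper bound $t$, and $a_1t$ bounds $\{a,b,c\}$. ∎

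**Proposition 4.6.** *The functor $\varphi\colon\mathfrak W(\Lambda)\to\mathsf M$ given by $(\mathcal U,W',\mathcal V)\mapsto x[0,\mathcal U]$ is a homotopy equivalence.*

*Proof.* It is a functor by (T2). We show that the comma category $*\downarrow\varphi$ is contractible. Its objects are pairs $(m,W)$. Its arrows $(m,W)\to(m',W')$ are the morphisms $f\colon W\to W'$ with $m\varphi(f)=m'$.

By Lemma 4.1 and cancellation, there is at most one such arrow, and there is one exactly when
$$[m',m'\Delta_{W'}]\subseteq[m,m\Delta_W]$$
in the poset $(\mathsf M,\le)$. So it suffices to show that the poset $Y$ of intervals $[m,m\Delta_W]$, ordered by inclusion, is contractible.

For any poset $P$, the poset $\operatorname{Int}P$ of nonempty closed intervals is homotopy equivalent to $P$ [Wa]. Let $I=[a,t]$ be an interval of $(\mathsf M,\le)$ that is not in $Y$. It is a finite lattice with $a<t$. By Lemmas 4.4 and 4.1, the join $s$ of its atoms has the form $a\Delta_W$, so $s<t$. The inequalities $y\ge y\wedge s\le s$ then contract the open interval $(a,t)$.

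The proper subintervals of $I$ form the union of the contractible lower sets $\operatorname{Int}[a,t)$ and $\operatorname{Int}(a,t]$. Their intersection $\operatorname{Int}(a,t)$ is contractible, so the union is contractible too.

We claim that $Y_{\subseteq I}=\{J\in Y:J\subseteq I\}$ is contractible for every interval $I$. If $I\in Y$, it has a greatest element. Otherwise, by induction on the size of $I$ and Quillen's theorem, it is homotopy equivalent to the poset of proper subintervals of $I$. This proves the claim.

Quillen's theorem now gives $Y\simeq\operatorname{Int}(\mathsf M,\le)\simeq(\mathsf M,\le)$. The last poset has a least element. ∎

**Proof of Theorem A.** By Proposition 4.6, $X(\Lambda)$ is homotopy equivalent to the classifying space of the monoid $\mathsf M$, whose fundamental group is the picture group. Apply Proposition 4.5 and Theorem 3.1. ∎

## 5. Hereditary algebras

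In this section $\Lambda$ is hereditary. The obstruction found in [IT2] is a semibrick whose members extend one another in a cycle. We add objects to $\mathfrak W(\Lambda)$ to remove all such obstructions, and show that the homotopy type does not change.

### 5.1. Local objects

Let $W$ be wide of finite rank, with simple objects $S_v$. Its quiver $Q(W)$ has an arrow $v\to w$ when $\operatorname{Ext}^1(S_v,S_w)\ne0$. Paths and cycles are oriented, and loops count as cycles. An object is *$v$-local* if its top in $W$ is $S_v$.

An object with composition factor $S_v$ has a $v$-local subobject. If $S_u$ is a composition factor of the radical of a $v$-local object, there is a path of positive length from $v$ to $u$. Heredity gives the following.

**(E)** If $M$ is $v$-local, $N$ is $w$-local and $\operatorname{Ext}^1(M,S_w)\neq0$, there is an exact sequence $0\to N\to E\to M\to0$ with $E$ again $v$-local.

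To see this, lift a nonzero class along the surjection $\operatorname{Ext}^1(M,N)\to\operatorname{Ext}^1(M,S_w)$. A map from $E$ to a simple object must vanish on $N$, since otherwise it would split that class.

Taking $M$ simple repeatedly, we can *stack* any path of length $r$ ending at $w$ on top of $N$. The result is a local object $E$ with $\operatorname{rad}^rE=N$. In particular, every path is realized by a uniserial object.

### 5.2. Chambers

A *signed semibrick* (a semibrick pair in [HI2]) is a finite set $\mathcal S=\mathcal S^+\sqcup\mathcal S^-[1]$ in $D^b(\Lambda)$, where $\mathcal S^+$ and $\mathcal S^-$ are semibricks and
$$\operatorname{Hom}(\mathcal S^+,\mathcal S^-)=0=\operatorname{Ext}^1(\mathcal S^+,\mathcal S^-).$$
This is a condition on pairs of members. So signed semibricks are the simplices of a *flag* complex, that is, one in which every finite set of pairwise adjacent vertices is a simplex.

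Let $W=W(\mathcal S)$ be the smallest wide subcategory containing $\mathcal S^+\cup\mathcal S^-$. The thick subcategory generated by $\mathcal S$ consists of the complexes with cohomology in $W$ [Br], and $\mathcal S$ is a simple-minded collection in it. Hence the extension closure $H$ of $\mathcal S$ is the heart of a bounded t-structure on it, and is a length category with simple objects $\mathcal S$ [AN, KY].

Consequently $\mathcal S$ is a basis of $K_0(W)$, and $H=\mathcal F[1]*\mathcal T$ for a torsion pair $(\mathcal T,\mathcal F)$ of $W$. We call
$$c_{\mathcal S}=(\mathcal T,0,\mathcal F)\colon W\to0$$
the *chamber* of $\mathcal S$. It determines $\mathcal S$. Let $\{X^*:X\in\mathcal S\}$ be the dual basis of $\operatorname{Hom}(K_0(W),\mathbb R)$, and let $\operatorname{Cone}(\mathcal S)$ be its nonnegative span.

Every functional $\theta$ defines a morphism $f_\theta=(\mathcal T_\theta,W_\theta,\mathcal F_\theta)$ out of $W$ in $\mathfrak B$ [BKT]. Here $W_\theta$ is the category of $\theta$-semistable objects. The class $\mathcal T_\theta$ consists of objects with $\theta>0$ on all nonzero quotients, and $\mathcal F_\theta$ of objects with $\theta<0$ on all nonzero subobjects.

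Vector space duality exchanges the two signs and reverses the quivers. We use this symmetry freely.

**Lemma 5.1.**

(a) *Let $\mathcal S'\subseteq\mathcal S$. There is a unique morphism $f_{\mathcal S,\mathcal S'}$ with $c_{\mathcal S}=f_{\mathcal S,\mathcal S'}\,c_{\mathcal S'}$. We have $f_\theta=f_{\mathcal S,\mathcal S'}$ if and only if $\theta$ vanishes on $\mathcal S'$ and is positive on $\mathcal S\setminus\mathcal S'$.*

(b) *If signed semibricks $\mathcal S,\mathcal S'$ satisfy $c_{\mathcal S}=fc_{\mathcal S'}$ in $\mathfrak B$, then $\mathcal S'\subseteq\mathcal S$.*

(c) *Let $B$ be a brick with $\operatorname{Ext}^1(B,B)=0$. Let $\{X,X'\}=\{B,B[1]\}$ with $X\in\mathcal S$. Then $f_{\mathcal S,\{X\}}\,c_{\{X'\}}$ is a chamber.*

*Proof.* (a) Take $\theta$ as described. Then $\theta\ge0$ on $\mathcal T$ and $\theta\le0$ on $\mathcal F$. So $\mathcal T_\theta\subseteq\mathcal T$ and $\mathcal F_\theta\subseteq\mathcal F$.

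Objects of $\mathcal T$ or $\mathcal F$ killed by $\theta$ are semistable, so $W(\mathcal S')\subseteq W_\theta$. Conversely, $\theta$ kills the torsion part $T$ and the torsion-free part $F$ of any semistable object. So $T$ and $F[1]$ have all their $H$-composition factors in $\mathcal S'$. Hence $W_\theta=W(\mathcal S')$, and $\mathcal T\cap W_\theta$ is the torsion class of $\mathcal S'$. By (T2), $c_{\mathcal S}=f_\theta c_{\mathcal S'}$. Uniqueness follows by cancellation.

If $f_\eta=f_\theta$, then $\eta\ge0$ on $\mathcal T$ and $\eta\le0$ on $\mathcal F$, so $\eta\in\operatorname{Cone}(\mathcal S)$. Since $W_\eta=W(\mathcal S')$, the members of $\mathcal S$ killed by $\eta$ are exactly those of $\mathcal S'$.

(b) Write $f=(\mathcal U,W',\mathcal V)$, and use primes for the data of $\mathcal S'$. Then $H'\subseteq H$ and $H=\mathcal F[1]*\mathcal U*\mathcal T'$. Let $B\in\mathcal S'^+$. A nonzero map $Y\to B$ in $H$ factors through the quotient of $Y$ lying in $\mathcal T'$. Since $B$ is simple in $H'$, the map is an epimorphism. So $B$ is simple in $H$. Negative members are treated dually.

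(c) By duality take $X=B$, and write $f_{\mathcal S,\{B\}}=(\mathcal U,\operatorname{add}B,\mathcal V)$. The heart obtained by tilting $W$ at the new torsion pair is $\widetilde H=\operatorname{add}B[1]*\mathcal Y$, where $\mathcal Y=\mathcal V[1]*\mathcal U\subseteq H$. Note that $\operatorname{Hom}(\mathcal Y,B)=0$.

Define a functional $\eta$ on the basis $\mathcal S$ by
$$\eta(Z)=\dim\operatorname{Hom}(Z,B[1])-\dim\operatorname{Hom}(Z,B).$$
Induction on length gives $\dim\operatorname{Hom}(Y,B)\ge-\eta(Y)$ for $Y\in H$. So $\eta\ge0$ on $\mathcal Y$. Also $\eta(B[1])>0$.

Therefore $\eta+\sum_{Z\ne B}Z^*$ is a positive integer on every nonzero object of $\widetilde H$. Thus $\widetilde H$ is a length category. Its simple objects form the required signed semibrick. ∎

Call the operation in (c) *mutation*. Write $\sim$ for the equivalence relation it generates on signed semibricks, or on their chambers. Cancellation gives $f_{\mathcal S,\mathcal S'}f_{\mathcal S',\mathcal S''}=f_{\mathcal S,\mathcal S''}$. So mutations of $\mathcal S'$ lift to mutations of $\mathcal S$, and (b) lets us iterate:

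**(L)** If $\mathcal S'\subseteq\mathcal S$ and $\mathcal R'\sim\mathcal S'$, then $f_{\mathcal S,\mathcal S'}\,c_{\mathcal R'}=c_{\mathcal R}$ for some $\mathcal R\sim\mathcal S$ containing $\mathcal R'$.

Call a wide subcategory $W$ of finite rank *acyclic* if $Q(W)$ has no cycles. We use these known facts.

- The wide subcategory generated by an exceptional sequence is equivalent to the module category of a finite-dimensional hereditary algebra. These subcategories are exactly the acyclic ones, and are the objects of $\mathfrak W(\Lambda)$ [HK, IT1].
- For acyclic $W$, the signed semibricks generating $W$ are its two-term simple-minded collections. Their cones are the $g$-vector cones of clusters, and the $f_{\mathcal S,\mathcal S'}$ are exactly the morphisms out of $W$ in $\mathfrak W(\Lambda)$ [As1, As2, BST].
- The cluster complex is flag, and its exchange graph is connected [Hu]. Each cluster mutation is a mutation in the sense above, since acyclic subcategories of rank one are semisimple. So all chambers of an acyclic $W$ are equivalent.

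### 5.3. Signs

Fix $\mathcal S$, and put $W=W(\mathcal S)$ and $Q=Q(W)$. Let $\delta_v$ be the functional counting composition factors $S_v$. Call $v$ *positive* for $\mathcal S$ if $\delta_v\in\operatorname{Cone}(\mathcal S)$, and *negative* if $-\delta_v\in\operatorname{Cone}(\mathcal S)$.

Thus $v$ is positive exactly when no object of $\mathcal F$ has a factor $S_v$. Equivalently, all $v$-local objects lie in $\mathcal T$. It is negative exactly when no object of $\mathcal T$ has a factor $S_v$. Since paths are realized by uniserial objects, **no path leads from a positive vertex to a negative one**.

**Lemma 5.2.** *Suppose $B\in\mathcal S^+$ is the end of arbitrarily long paths in $Q(\operatorname{Filt}\mathcal S^+)$. Then $B^*=\delta_v$ for a positive vertex $v$, and $B$ is $v$-local. If $B$ lies on a cycle, so does $v$.*

*Dually, suppose $B\in\mathcal S^-$ is the start of arbitrarily long paths in $Q(\operatorname{Filt}\mathcal S^-)$. Then $B[1]^*=-\delta_u$ for a negative vertex $u$, and $B$ has socle $S_u$. If $B$ lies on a cycle, so does $u$.*

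*Proof.* Let $F\in\mathcal F$. Since $\operatorname{Ext}^2=0$, we have $\operatorname{Ext}^1_H(\mathcal S^+,\mathcal S^-[1])=0$. So $F[1]$ has an $H$-subobject $M\in\operatorname{Filt}\mathcal S^+$ with quotient $N[1]$, where $N\in\operatorname{Filt}\mathcal S^-$. This gives an exact sequence of modules
$$0\to F\to N\to M\to0.$$
Since $\operatorname{Ext}^1(\mathcal S^+,N)=0$, heredity gives $\operatorname{Ext}^1(\mathcal S^+,M)=0$. So $M$ is injective in $\operatorname{Filt}\mathcal S^+$.

Work in that category, and suppose $B$ is a composition factor of $M$. Choose a $B$-local subobject $M'\subseteq M$. For every $r$, stacking gives an object $E$ with $\operatorname{rad}^rE=M'$. The inclusion $M'\to M$ extends to $E$. So $M'\subseteq\operatorname{rad}^rM$ for all $r$, which is impossible.

Thus $B^*$ vanishes on $\mathcal F$, and is nonnegative on $W$. Its semistable category is then the Serre subcategory generated by the simple objects that it kills. By Lemma 5.1(a), this has rank $|\mathcal S|-1$. As $B^*$ is integral and $B^*(B)=1$, we get $B^*=\delta_v$ for some $v$.

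Now let $E$ be any $B$-local object of $\operatorname{Filt}\mathcal S^+$. It has simple top $B$ in $H$. Since $B$ has a factor $S_v$, there is a $v$-local subobject $E'\subseteq E$ in $W$ with nonzero image in $B$. Then $E'\in\mathcal T$, and $E'\to E$ is an epimorphism in $H$. Its cone $E/E'$ lies in both $\mathcal T$ and $H[1]$, so it vanishes. Hence $E$ is $v$-local.

This applies to $E=B$. If $B$ lies on a cycle, we can choose $E$ with two factors $B$. Then $\delta_v(E)\ge2$, so $v$ lies on a cycle. ∎

**Lemma 5.3.** *Every cycle of $Q$ contains a positive or a negative vertex.*

*Proof.* Remove from $\mathcal S$ the members lying on cycles of $Q(\operatorname{Filt}\mathcal S^+)$ or $Q(\operatorname{Filt}\mathcal S^-)$, leaving $\mathcal S^\circ$. The bricks underlying $\mathcal S^\circ$ can be ordered into an exceptional sequence, so $W(\mathcal S^\circ)$ is acyclic.

We have $W(\mathcal S^\circ)=W_\theta$, where $\theta$ is the sum of the $X^*$ over the removed members. By Lemma 5.2, each summand is $\pm\delta_v$ for a positive or negative vertex $v$. The simple objects at all other vertices lie in $W_\theta$, so they form no cycle. ∎

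A *cyclic component* is a strongly connected component of $Q$ containing a cycle. It contains positive or negative vertices, but not both. This gives it a **sign**. No path leads from a positive component to a negative one.

Let $Z$ be the set of vertices from which no path leads to a negative component. It is closed under successors. Therefore
$$\mathcal S_Z=\{S_v:v\in Z\}\cup\{S_v[1]:v\notin Z\}$$
is a signed semibrick, with torsion-free class $\operatorname{Filt}\{S_v:v\notin Z\}$. For $\mathcal S_Z$, all vertices in $Z$ are positive and all others are negative. So it gives each cyclic component the same sign as $\mathcal S$ does. We call it the *standard* signed semibrick for these signs.

**Lemma 5.4.**

(a) *Two signed semibricks generating $W$ are equivalent if and only if they give each cyclic component the same sign.*

(b) *If $fc_{\mathcal S'}$ and $fc_{\mathcal R'}$ are equivalent chambers, then $\mathcal S'\sim\mathcal R'$.*

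*Proof.* (a) For a cycle $\gamma$, let $[\gamma]\in K_0(W)$ be the sum of its simple objects. Suppose its component is positive. The uniserial objects $U_r$ going $r$ times around $\gamma$ from a positive vertex lie in $\mathcal T$ and have class $r[\gamma]$. Hence $\theta([\gamma])\ge0$ on $\operatorname{Cone}(\mathcal S)$. For a negative component the inequality is reversed.

Suppose mutation at $B$ changed this sign. By Lemma 5.1(a), the two cones share a functional $\theta$ with $W_\theta=\operatorname{add}B$. Then $\theta([\gamma])=0$, so every $U_r$ is $\theta$-semistable. This is impossible, since the $U_r$ are indecomposable of unbounded length. So mutation preserves signs.

For the converse, we show $\mathcal S\sim\mathcal S_Z$ by induction on rank. The acyclic case is known. Otherwise choose a vertex $v$ on a cycle that is positive or negative for $\mathcal S$. For the appropriate sign, $\theta=\pm\delta_v$ lies in both $\operatorname{Cone}(\mathcal S)$ and $\operatorname{Cone}(\mathcal S_Z)$. Thus
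$$c_{\mathcal S}=f_\theta c_{\mathcal S'},\qquad c_{\mathcal S_Z}=f_\theta c_{\mathcal S''},$$
where $\mathcal S'\subset\mathcal S$ and $\mathcal S''\subset\mathcal S_Z$ generate the Serre subcategory omitting $S_v$. Positive and negative vertices other than $v$ remain so for these subsets. By Lemma 5.3, $\mathcal S'$ and $\mathcal S''$ have the same signs. Apply induction and (L).

(b) By (a) and (L), we may assume that $\mathcal S'$ and $\mathcal R'$ are standard. Suppose a cyclic component of $Q(W(\mathcal S'))$ is positive for $\mathcal S'$ and negative for $\mathcal R'$. Let $L$ be a simple object of $W(\mathcal S')$ in that component.

Apply Lemma 5.2 to the chambers $fc_{\mathcal S'}$ and $fc_{\mathcal R'}$, which have the same signs. In the source of $f$, the object $L$ has simple top in a positive component and simple socle in a negative component. This gives a path from the first to the second, a contradiction. ∎

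### 5.4. The enlarged category

Define a category $\mathfrak E$. Its objects are the equivalence classes $\kappa$ of chambers. Write $W(\kappa)$ for the common source of the chambers in $\kappa$. A morphism $\kappa\to\kappa'$ is a morphism $f\colon W(\kappa)\to W(\kappa')$ of $\mathfrak B$ with $f\kappa'\subseteq\kappa$.

The category $\mathfrak E$ is cancellative. By (L) and Lemma 5.1(b), its morphisms are exactly the $f_{\mathcal S,\mathcal S'}$. It is connected, since every object maps to $0$. Its full subcategory on the classes with $W(\kappa)$ acyclic is $\mathfrak W(\Lambda)$.

*Morphisms into $\kappa'$.* Fix $c_{\mathcal S'}\in\kappa'$. The map $f\mapsto fc_{\mathcal S'}$ identifies these morphisms with the signed semibricks containing $\mathcal S'$. By Lemma 5.1, right divisibility corresponds to inclusion. So they form the face poset, including the empty face, of the link of $\mathcal S'$ in a flag complex. Such a link is flag.

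*Morphisms out of $\kappa$.* By Lemma 5.1(a), the relative interiors of the faces of the cones $\operatorname{Cone}(\mathcal S)$, for $c_{\mathcal S}\in\kappa$, are fibres of $\theta\mapsto f_\theta$. So these faces form a simplicial fan. Let $K(\kappa)$ be the associated simplicial complex.

By Lemma 5.4(b), a morphism out of $\kappa$ is determined by its underlying morphism in $\mathfrak B$. Hence the morphisms out of $\kappa$, ordered by left divisibility, form the face poset of $K(\kappa)$, including the empty face. By cancellation, the link of the simplex $f\colon\kappa\to\kappa'$ is $K(\kappa')$.

The positive orthant is the cone of a chamber, so the fibre containing $\delta_v$ is an open ray. Thus $\delta_v$ spans a ray of every $\operatorname{Cone}(\mathcal S)$ that contains it.

**Proposition 5.5.** *The complex $K(\kappa)$ is flag. It is contractible if $W(\kappa)$ is not acyclic.*

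*Proof.* Induct on the rank of $W=W(\kappa)$. The acyclic case is known. By duality, we may assume that $Q(W)$ has a positive cyclic component $C$. For $v\in C$, put
$$\Omega_v=\{\theta:\ \theta(M)\ge0\text{ for every $v$-local }M\}.$$
This is a convex cone. We have $\theta\in\Omega_v$ exactly when no object of $\mathcal F_\theta$ has a factor $S_v$.

**Step 1.** *If $\theta\in\Omega_v$ lies in a cone of the fan of $\kappa$, then some cone of that fan contains both $\theta$ and $\delta_v$.*

Let $\kappa'$ be the target of $f_\theta$, and let $\mathcal S'$ be its standard signed semibrick. Write $f_\theta c_{\mathcal S'}=c_{\mathcal S}$. The torsion-free class of $\mathcal S$ is $\operatorname{Filt}(\mathcal S'^-)*\mathcal F_\theta$.

Each $L\in\mathcal S'^-$ starts a path to a cycle within $\mathcal S'^-\subseteq\mathcal S^-$. By Lemma 5.2, $L$ has socle $S_u$ with $u$ negative for $\mathcal S$. If $L$ had a factor $S_v$, there would be a path from $v$ to $u$. This is impossible, because $C$ contains a vertex positive for $\mathcal S$.

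So no object of the torsion-free class of $\mathcal S$ has a factor $S_v$. That is, $\delta_v\in\operatorname{Cone}(\mathcal S)$.

**Step 2.** *If $\theta_1,\dots,\theta_r$ represent pairwise adjacent vertices of $K(\kappa)$, then they all lie in one $\Omega_v$ with $v\in C$.*

Fix $v_0\in C$. Each $\theta_i$ lies in the cone of a chamber in $\kappa$, hence in $\Omega_w$ for some $w\in C$. Stacking a fixed path from $w$ to $v_0$ on top of $v_0$-local objects shows that $\theta_i$ is bounded below on those objects. So $\theta=\sum_i\theta_i$ is bounded below on them too.

Suppose $\theta\notin\Omega_w$ for every $w\in C$. Choose $w$-local objects $N_w$ with $\theta(N_w)<0$. For any $v_0$-local $M$, there is $w\in C$ with $\operatorname{Ext}^1(M,S_w)\ne0$. Otherwise $M\to S_{v_0}$ would lift to surjections onto arbitrarily long uniserial objects supported in $C$.

By (E), there is then a $v_0$-local $E$ with $\theta(E)=\theta(M)+\theta(N_w)$. Iterating contradicts the lower bound. So $\theta\in\Omega_v$ for some $v\in C$.

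Since $\theta_i$ and $\theta_j$ lie in the cone of a common chamber, $\theta_j\le0$ on $\mathcal F_{\theta_i}$. Hence $\mathcal F_{\theta_i}\subseteq\mathcal F_\theta$, and so $\theta_i\in\Omega_v$ for all $i$.

**Step 3.** *Flagness.* Keep the notation of Step 2. Apply Step 1 to each $\theta_i$ and each $\theta_i+\theta_j$. It shows that the given vertices other than $\delta_v$ lie in the link of $\delta_v$ and are pairwise adjacent there. That link is flag by induction. So the given vertices span a simplex.

**Step 4.** *Contractibility.* By Lemma 5.3, the closed stars of the vertices $\delta_v$, for $v\in C$, cover $K(\kappa)$. These vertices span a simplex, since they lie in the cone of the standard chamber. By flagness, the intersection of any nonempty family of these stars is the closed star of a nonempty simplex, hence contractible. The nerve theorem shows that $K(\kappa)$ is contractible. ∎

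**Proof of Theorem B.** The morphisms into any object of $\mathfrak E$ form the face poset of a flag complex, and so do the morphisms out of it. Hence $\mathfrak E$ is 3-Ore. By Theorem 3.1, it is aspherical.

Let $i\colon\mathfrak W(\Lambda)\to\mathfrak E$ be the inclusion. We show by induction on rank that $P_\kappa=\kappa\downarrow i$ is contractible. If $W(\kappa)$ is acyclic, then $P_\kappa$ has an initial object.

Otherwise $P_\kappa$ is a subposet of the poset of nonempty simplices of $K(\kappa)$. For a nonempty simplex $f\colon\kappa\to\kappa'$, the set $\{g\in P_\kappa:g\ge f\}$ is isomorphic to $P_{\kappa'}$, which is contractible by induction. Quillen's theorem gives $P_\kappa\simeq K(\kappa)$, and this is contractible by Proposition 5.5.

So $i$ is a homotopy equivalence, and $X(\Lambda)$ is aspherical.

Finally, the factorizations of $f_{\mathcal S,\mathcal S'}$ form the Boolean lattice of sets between $\mathcal S'$ and $\mathcal S$, and their middle objects are distinct. The two flag complexes show that morphisms are determined by their first factors and by their last factors, and that both kinds of factor satisfy pairwise compatibility. Theorem 3.1 gives a faithful functor to a connected groupoid, hence to a group. So $\mathfrak E$ is cubical and satisfies the three conditions of [IT2, Theorem 2.1]. ∎

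## 6. A picture space that is not aspherical

We construct an algebra whose picture space has dimension smaller than the rank of a free abelian subgroup of its fundamental group.

**The algebra.** The free product $\mathbb Z/4*\mathbb Z/4*\mathbb Z/4$ is residually finite. Choose a finite quotient $\Gamma$ in which all nontrivial elements of syllable length at most 4 survive. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the images of the factors.

Take the quiver whose vertices are the cosets $g\Gamma_i$, with arrows
$$g\Gamma_1\xrightarrow{\ a_g\ }g\Gamma_2\xrightarrow{\ b_g\ }g\Gamma_3\qquad(g\in\Gamma).$$
Let $\Lambda$ be its path algebra modulo all paths $a_gb_h$ with $g\ne h$. It has radical cube zero and $n=3|\Gamma|/4$ simple modules. Let $B_g$ be the uniserial module of length 3 along $a_gb_g$.

Consider the bipartite graph joining each $g\in\Gamma$ to its three cosets. By the choice of $\Gamma$, it has no cycle of length at most 8. In particular, the supports of distinct $B_g,B_h$ share at most one vertex.

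**Lemma 6.1.** *For $g\ne h$, the category $\operatorname{add}(B_g\oplus B_h)$ is a semisimple wide subcategory and an object of $\mathfrak W(\Lambda)$.*

*Proof.* The image of a nonzero map $B_g\to B_h$ contains the socle of $B_h$, which lies at a coset of $\Gamma_3$. So the map is injective, hence an isomorphism. Thus the $B_g$ form a semibrick.

The projective cover $P\to B_g$ has kernel $\bigoplus\operatorname{rad}B_e$, summed over $e\in g\Gamma_1\setminus\{g\}$. A nonzero map $\operatorname{rad}B_e\to B_h$ is likewise injective, which forces $e=h$. It then extends to a map $P\to B_h$ vanishing on the other summands. Hence $\operatorname{Ext}^1(B_g,B_h)=0$ for all $g,h$, including $g=h$. This proves the first claim.

Consider the full subquiver on the union of the supports of $B_g$ and $B_h$. The absence of short cycles leaves two possibilities. If the supports meet, there are no arrows other than $a_g,b_g,a_h,b_h$. If they are disjoint, there is at most one other arrow, and it joins the two supports.

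So this subquiver has type $A_3\sqcup A_3$, $A_5$ or $D_6$, unless the supports share their middle vertex. In that case the relations give a string algebra on a tree. In all cases the corresponding Serre subcategory is representation-finite.

Its wide subcategories are therefore τ-perpendicular in it. Serre subcategories are τ-perpendicular in $\operatorname{mod}\Lambda$, and being τ-perpendicular is transitive [BuH]. ∎

**Proof of Theorem C.** The two morphisms $\operatorname{add}B_g\to0$ define a loop
$$y_g=(0,0,\operatorname{add}B_g)^{-1}\,(\operatorname{add}B_g,0,0)\in\pi_1(X(\Lambda),0).$$
For $g\neq h$, the objects contained in $\operatorname{add}(B_g\oplus B_h)$ span a subcategory that is the product of two copies of $\bullet\rightrightarrows\bullet$. Its classifying space is a torus, so $y_g$ and $y_h$ commute.

To see that these loops are independent, we use a finite version of the Hall algebra functors of [BHK, Bø]. Let $0=N_0\subset N_1\subset N_2\subset N_3=B_g$ be the submodules of $B_g$. For a morphism $f=(\mathcal U,W',\mathcal V)$, define a unitriangular integer matrix by
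$$\rho_g(f)_{ij}=\begin{cases}1&\text{if }i\le j\text{ and }N_j/N_i\in\mathcal U,\\0&\text{otherwise,}\end{cases}\qquad 0\le i,j\le3.$$

For composable morphisms we have $\operatorname{Hom}(\mathcal U,\mathcal U')=0$. So a module in $\mathcal U*\mathcal U'$ has exactly one submodule in $\mathcal U$ with quotient in $\mathcal U'$. This gives $\rho_g(ff')=\rho_g(f)\rho_g(f')$. Hence $\rho_g$ induces a homomorphism $\pi_1X(\Lambda)\to GL_4(\mathbb Z)$.

We have $\rho_g(y_g)=I+E_{03}$, which has infinite order, and $\rho_g(y_h)=I$ for $h\ne g$. So the $y_g$ generate a free abelian group of rank $|\Gamma|$.

If $X(\Lambda)$ were aspherical, the cover corresponding to this subgroup would be a $K(\mathbb Z^{|\Gamma|},1)$. It would have nonzero homology in degree $|\Gamma|$. But its dimension is at most $n=3|\Gamma|/4$, a contradiction. ∎
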